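\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{restated}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}

\title{Aperiodicity in tile self-assembly requires\\ treewidth three, and no more}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how thin a self-assembling shape can be while avoiding periodic
growth. Becker, Hader and Patitz proved that, in the abstract Tile Assembly
Model, bounded connected treewidth forces an ultimately periodic path. They
asked whether an aperiodic shape of bounded ordinary treewidth can strictly
self-assemble. We answer this question and find the exact threshold. Every
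infinite shape of treewidth at most two that strictly self-assembles contains an
ultimately periodic path. This holds in every dimension and at every
temperature, and the system need not be directed. On the positive side, we give
a directed planar system at temperature 2 whose shape has treewidth three and
contains no infinite arithmetic progression. The same construction simulates
every two-counter machine.
\end{abstract}

\section{Introduction}

In algorithmic self-assembly, a structure is specified only through the binding
rules of its parts. DNA tiles designed in this way have grown fractal
patterns~\cite{RPW} and executed small Boolean circuits~\cite{WDM}. The standard
mathematical setting for such growth is Winfree's abstract Tile Assembly Model
(aTAM)~\cite{Win}, where square tiles join a seed one at a time, in any order
their glues permit.

The aTAM can simulate Turing machines, but the usual simulations write a whole
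computation history into a solid region. A target shape may have no such region.
If the shape is to self-assemble \emph{strictly}, with no tile placed outside
it, then all communication has to pass through its own bottlenecks. Most
impossibility proofs for shapes exploit this. They find two bottlenecks at which
growth looks the same and repeat the growth between them.

Becker, Hader and Patitz~\cite{BHP} (see also~\cite{Bec}) turned this argument
into a general principle, the Tree Pump Theorem. Informally, unbounded planar
growth that never encloses a large square can be made to follow an ultimately
periodic path. Their hypothesis bounds the \emph{connected}
treewidth~\cite{DM}, so that each bottleneck has small diameter. Ordinary
treewidth bounds only the number of cells in a bottleneck, and these cells may be
far apart. In their list of open questions~\cite[Section~12]{BHP} they ask
whether the difference matters: is there an aperiodic shape of bounded treewidth
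that strictly self-assembles? We show that there is, and that the least possible
treewidth is three.

\subsection{Results}

The terms used here are defined in Section~\ref{sec:prelim}. Our first result,
proved in Section~\ref{sec:two}, is a pumping theorem that needs no bound on the
diameter of bottlenecks.

\begin{theorem}\label{thm:two}
Let $X\subseteq\Z^d$ be an infinite shape of treewidth at most $2$ that strictly
self-assembles, at any temperature and from any finite seed. Then $X$ contains
an ultimately periodic path.
\end{theorem}

Shapes of treewidth $2$ can enclose arbitrarily large squares, so this does not
follow from the Tree Pump Theorem, even in the plane.

\subsubsection{Positive results}

At treewidth $3$ the conclusion fails. The next theorem answers the question
of~\cite{BHP}.

\begin{theorem}\label{thm:three}
There is a directed temperature-$2$ system with a single seed tile that strictly
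self-assembles an infinite shape $X\subseteq\Z^2$ of treewidth $3$ containing no
set $\{z+jv: j\ge 0\}$ with $v\neq 0$. In particular, $X$ contains no ultimately
periodic path.
\end{theorem}

The temperature is also optimal for directed planar systems, since at
temperature $1$ their infinite assemblies contain ultimately periodic
paths~\cite{MRW}.

\subsubsection{Other results}

The construction, given in Section~\ref{sec:three}, is programmable.

\begin{theorem}\label{thm:universal}
From a two-counter machine one can compute a directed, singly seeded, planar
temperature-$2$ system that simulates it, and whose shape has treewidth at most
$3$ and is finite exactly when the machine halts. Hence finiteness is
undecidable for such systems.
\end{theorem}

We expect treewidth $2$ to be even more restrictive than
Theorem~\ref{thm:two} says, but we do not prove this.

\begin{conjecture}
Every shape of treewidth at most $2$ that strictly self-assembles is semilinear.
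\end{conjecture}

\subsection{Key technical ideas and methods}

The window movie lemma of Meunier, Patitz, Summers, Theyssier, Winslow and
Woods~\cite{WML} splices two assemblies along windows that are translates of one
another and see the same sequence of glues. A bottleneck consisting of two
distant cells has few such sequences. However, the vector between the cells can
be different at every bottleneck, so no two windows need be translates. That
vector is an unbounded memory.

We show that at treewidth $2$ it can serve only as a single counter. To cross a
long gap, growth must start from one tile and proceed unaided. We prove that it
then contains a periodic \emph{beam}, which has to hit the other cell exactly.
Successive beams turn out to be parallel. We can therefore splice bottlenecks of
different widths, provided we lengthen all the beams as we go. A spliced
assembly might run into itself. We exclude collisions between nearby beams by
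periodicity, and all other collisions by finding a $K_4$ minor.

Three cells have two gaps between them, and two counters suffice for universal
computation~\cite{Min}. Storing counters as distances between markers is a
classical device for automata on grids~\cite{BH}, and stopping a path with a
tile placed earlier is a standard one in self-assembly (see, e.g.,~\cite{CFS}).
Our task is to move the markers so that each is certain to be in place before
the beam aimed at it, without raising the treewidth.

\subsection{Prior work on thin shapes}

Lathrop, Lutz and Summers~\cite{LLS} proved that the discrete Sierpinski
triangle does not strictly self-assemble. Patitz and Summers~\cite{PS} treated
fractals with pinch points, and Barth, Furcy, Summers and Totzke~\cite{BFST}
treated scaled tree fractals. Becker, Hader and Patitz~\cite{BHP} showed that
some self-similar fractals do strictly self-assemble, and used the Tree Pump
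Theorem to exclude others. These impossibility arguments all work with
bottlenecks of bounded diameter.

\subsection{Prior work on pumping}

Pumping across thin rectangles goes back to Aggarwal et al.~\cite{AGKS}. The
window movie lemma~\cite{WML} extends it to arbitrary windows, and~\cite{BFST}
gives a version for closed windows. Our Lemma~\ref{lem:movie} is an adaptation
of these two results. A separate line of work restricts the temperature instead
of the shape. There, the pumping lemma of Meunier, Regnault and
Woods~\cite{MRW}, combined with~\cite{DPS}, shows that directed planar
temperature-$1$ systems build only semilinear shapes~\cite{MR}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The abstract Tile Assembly Model}

The points of $\Z^d$ are called \emph{cells}. Distances are Euclidean, and two
cells are \emph{adjacent} if they are at distance $1$. A \emph{tile type} has a
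\emph{glue} on each of its $2d$ sides, consisting of a label and a nonnegative
integer strength. An \emph{assembly} places tiles on a connected set of cells.
We use the same symbol for an assembly and for the set it occupies.

A \emph{system} $\calT=(T,\sigma,\tau)$ consists of a finite set $T$ of tile
types, a finite \emph{seed} assembly $\sigma$, and a \emph{temperature}
$\tau\ge1$. A tile can \emph{attach} at a vacant cell if its glues that match
those of its occupied neighbours have total strength at least $\tau$. Mismatches
do not prevent attachment. An assembly is \emph{producible} if it results from
$\sigma$ by a finite or infinite sequence of attachments, called \emph{steps}.
It is \emph{terminal} if it is producible and admits no further step. The system
is \emph{directed} if it has only one terminal assembly. It \emph{strictly
self-assembles} $X$ if every terminal assembly occupies exactly $X$.

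Every producible assembly extends to a terminal one. So strict self-assembly of
$X$ has the following consequence.
\begin{itemize}
\item[(S)] If, in a producible assembly, the neighbours of a cell offer some
tile type a total strength of at least $\tau$, then that cell lies in $X$,
whether or not it is vacant.
\end{itemize}

\subsection{Shapes, treewidth and periodic paths}

We view a set of cells as a graph, with an edge between \emph{every} two
adjacent cells. A \emph{neighbour} of a set is a vertex outside it that is
adjacent to it. Paths never repeat vertices.

A \emph{tree decomposition} of a graph is a tree of vertex sets, called bags,
such that every edge lies in a bag and the bags containing any given vertex form
a nonempty subtree. The \emph{treewidth} is at most $k$ if there is a tree
decomposition with bags of size at most $k+1$. A graph of treewidth at most $2$
has no $K_4$ minor~\cite{Die}.

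An infinite path $x_0,x_1,\dots$ is \emph{ultimately periodic} if there are
$q\ge1$ and $v$ such that $x_{i+q}=x_i+v$ for all large $i$.

\begin{lemma}\label{lem:periodic}
Let $\Gamma$ be a finite connected set containing two cells that differ by
$v\ne0$. If $\Gamma+rv\subseteq X$ for all $r\ge0$, then $X$ contains an
ultimately periodic path.
\end{lemma}

\begin{proof}
In $\bigcup_{r\in\Z}(\Gamma+rv)$, take a shortest path $P$ whose ends differ by
a positive multiple $kv$ of $v$. By minimality, no other two cells of $P$ differ
by a multiple of $v$. So the translates $P+rkv$ concatenate to a path, and they
lie in $X$ for all large $r$.
\end{proof}

\subsection{Graphs with no $K_4$ minor}

\begin{lemma}\label{lem:K4}
Let $U$ be a graph with no $K_4$ minor.
\begin{enumerate}
\item[(a)] Given three internally disjoint paths from $w$ to $w'$, no component
of $U-\{w,w'\}$ meets the interiors of two of them.
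\item[(b)] A connected set disjoint from a cycle has at most two neighbours on
the cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), a shortest path in $U-\{w,w'\}$ joining two different interiors would
complete a subdivision of $K_4$. In (b), contracting a set with three such
neighbours would give a $K_4$ minor.
\end{proof}

\begin{definition}
Let $S$ be a finite connected set of vertices. A \emph{fork over $S$} is an
infinite connected set $K$, disjoint from $S$, with exactly two neighbours
$w,w'\notin S$, together with internally disjoint paths $P_0,P_1,P_2$ from $w$
to $w'$. We require that the interior of $P_2$ is a nonempty subset of $K$, that
$P_0$ and $P_1$ avoid $K$, and that a path avoiding $w,w'$ joins $S$ to the
interior of $P_0$.
\end{definition}

We use one known fact about infinite graphs. Every infinite, locally finite,
$2$-connected graph contains a \emph{ladder}: two disjoint one-way infinite
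paths joined by infinitely many disjoint paths, called rungs
(see~\cite[Theorem~9.1]{Geo}). By discarding rungs, we may assume that they
occur in the same order along both paths.

\begin{lemma}\label{lem:fork}
Let $U$ be connected and locally finite, with no $K_4$ minor. Let $Y$ be an
infinite connected set of vertices, and let $S$ be a nonempty finite connected
set containing all neighbours of $Y$. Then $Y\setminus S$ contains an infinite
connected set $K$ that either has exactly one neighbour or belongs to a fork
over $S$.
\end{lemma}

\begin{proof}
If all blocks of the graph $Y$ are finite, its block tree has an infinite
branch. Let $K$ be the component of $Y$ beyond a cut vertex far along this
branch. Then $K$ avoids $S$ and the neighbours of $S$, so the cut vertex is its
only neighbour in $U$.

Otherwise $Y$ contains a ladder, which we may take disjoint from $S$. Join $S$
to the ladder by a shortest path. Choose a rung $P_1$, with ends $w,w'$, beyond
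both the first rung and the end of this path. Let $P_0$ run from $w$ to $w'$
through the first rung, and $P_2$ through the rung after $P_1$. Let $K$ be the
component of $U-\{w,w'\}$ containing the interior of $P_2$. It is infinite, and
by Lemma~\ref{lem:K4}(a) it avoids $P_0$, $P_1$ and $S$. Since it meets $Y$ and
avoids the neighbours of $Y$, it lies in $Y$.
\end{proof}

\section{Shapes of treewidth two contain a periodic path}\label{sec:two}

In this section we prove Theorem~\ref{thm:two}, in the following form.

\begin{restated}
If an infinite shape $X\subseteq\Z^d$ with no $K_4$ minor strictly
self-assembles, then it contains an ultimately periodic path.
\end{restated}

\subsection{Proof overview of Theorem~\ref{thm:two}}

Fix a system $\calT=(T,\sigma,\tau)$ that strictly self-assembles $X$, and
suppose throughout that $X$ has no ultimately periodic path. We first use window
movies to pass to a part of $X$ in which every two-cell bottleneck leading to
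infinity is wide. Next we show that each such bottleneck is crossed by a
periodic beam, and that the next bottleneck lies on this beam. This gives an
infinite sequence of \emph{rounds}. Finally we repeat a block of rounds forever,
lengthening its beams each time. One side of the resulting assembly is periodic,
which is a contradiction.

\subsection{Pieces and windows}

\begin{definition}
A \emph{piece} is a nonempty connected set $H\subseteq X$, disjoint from the
seed, with at most two neighbours in $X$. These are its \emph{terminals}. The
piece is \emph{$r$-narrow} if it has one terminal, or two at distance at most
$r$.
\end{definition}

\begin{lemma}\label{lem:movie}
For each $r$, there are finitely many $r$-narrow pieces up to translation.
Consequently, the finite ones have bounded size, and there is no infinite
strictly decreasing chain of $r$-narrow pieces.
\end{lemma}

\begin{proof}
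Fix a sequence of steps that produces a terminal assembly. Let $W(H)$ consist of
the terminals of $H$ and the cells of $H$ adjacent to them. The \emph{movie} of
$H$ lists the cells of $W(H)$ in order of placement, seed cells first, with their
tile types and with the terminals marked. Up to translation, $r$-narrow pieces
have finitely many movies. Suppose that the movie of $H_2$ is that of $H_1$
translated by $v$. We show that $H_1+v\subseteq H_2$; equality follows by
symmetry.

As in~\cite{WML}, merge the steps outside $H_2$ with the steps inside $H_1$, the
latter translated by $v$. Keep each family in its own order, and synchronize the
families at the entries of the common movie. Each step then finds all the
neighbouring tiles it had originally. We check by induction that the translated
steps fall in $H_2$, so that every step also finds its cell vacant. Consider a
step at $x\in H_1$. If $x\in W(H_1)$, then $x+v\in H_2$ by equality of the
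movies. Otherwise $x+v$ is adjacent to an earlier translated tile, which is in
$H_2$. The cell $x+v$ lies in $X$ by (S) and is not a terminal of $H_2$, so it
lies in $H_2$.

An infinite strictly decreasing chain would thus contain pieces
$H+v\subsetneq H$. Lemma~\ref{lem:periodic}, applied to a path in $H$ from some
$x$ to $x+v$, rules this out.
\end{proof}

\subsection{Beams}

We now study growth from a single tile. A \emph{source} is a pair
$\theta=(t,N)$, where $t\in T$ and $N$ is a set of unit vectors of $\Z^d$. A
\emph{$\theta$-assembly} is a finite assembly grown at temperature $\tau$ from
one tile $t$ at the origin, without using any unit vector outside $N$. Let
$U(\theta)$ be the set of cells occupied by at least one $\theta$-assembly.

If $\alpha$ contains a terminal $a$ of a piece $H$, then the \emph{source at
$a$} is the tile type of $\alpha$ at $a$ together with the set of unit vectors
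$e$ such that $a+e\in H$.

\begin{lemma}\label{lem:transfer}
Let $\alpha$ be producible and disjoint from a piece $H$, and let $\theta$ be
the source at a terminal $a\in\alpha$. Let $\delta$ be a $\theta$-assembly such
that $\delta+a$ contains no other terminal of $H$. Then
$\delta+a\subseteq H\cup\{a\}$, and $\alpha\cup(\delta+a)$ is producible.
\end{lemma}

\begin{proof}
Perform the translated steps of $\delta$ in order. Each new cell lies in $X$ by
(S). If it is adjacent to $a$, it lies in $H$ by the choice of $N$. Otherwise it
is adjacent to an earlier cell in $H$ and is not a terminal, so again it lies in
$H$. Hence it is vacant.
\end{proof}

The same proof applies with $U(\theta_0)$ in place of $X$ and
$\theta_0$-assemblies in place of producible ones, for any source $\theta_0$,
provided that $H$ contains no cell of norm at most $2$. This condition keeps the
steps away from the forbidden unit vectors.

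\begin{definition}
A \emph{beam} for $\theta$ consists of finite assemblies
$\lambda_0,\lambda_1,\dots$ (\emph{links}), cells $z_0=0,z_1,\dots$
(\emph{joints}), and a \emph{period} $v\ne0$, such that:
\begin{enumerate}
\item $\lambda_i$ contains $z_i$ and $z_{i+1}$, and grows from its tile at $z_i$
alone;
\item $\lambda_{i+1}=\lambda_i+v$ and $z_{i+1}=z_i+v$ for $i\ge1$;
\item growing the links one after another yields $\theta$-assemblies;
\item for $i\ge1$, the sets $\bigcup_{j<i}\lambda_j$ and
$\bigcup_{j\ge i}\lambda_j$ share only $z_i$, and their other cells are not
adjacent.
\end{enumerate}
We fix an order of growth for $\lambda_0$ and a common one for the other links.
\end{definition}

\begin{lemma}\label{lem:beam}
If $U(\theta)$ is infinite, has no $K_4$ minor, and has no fork over $\{0\}$,
then $\theta$ has a beam.
\end{lemma}

\begin{proof}
A fork over a connected set containing $0$ is also a fork over $\{0\}$. So
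repeated use of Lemma~\ref{lem:fork} gives infinite connected sets
$K_1\supset K_2\supset\cdots$ in $U(\theta)$, each with a single neighbour
$y_j$. By enlarging $S$ at each stage, we ensure that $K_1$ has no cell of norm
at most $2$ and that $y_{j+1}\in K_j$.

Let $J$ exceed the number of sources, and take a $\theta$-assembly $\delta$
containing $y_J$. It contains $y_1,\dots,y_J$. For $j\le J$, the tiles in $K_j$
are placed after $y_j$ and touch no other cell outside $K_j$, so
$\delta\setminus K_j$ is a $\theta$-assembly. Choose $i<j\le J$ such that $K_i$
and $K_j$ have the same source $\theta'$ in $\delta$. Put $v=y_j-y_i$, and let
$\gamma$ be the part of $\delta$ in $(K_i\cup\{y_i\})\setminus K_j$, translated
by $-y_i$.

Let $\delta'$ be any $\theta'$-assembly. By Lemma~\ref{lem:transfer}, we can add
$\delta'+y_j$ to $\delta\setminus K_j$, and it stays in $K_j\cup\{y_j\}$. The
part of the result in $K_i\cup\{y_i\}$ grows from $y_i$ alone. Hence
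$\gamma\cup(\delta'+v)$ is a $\theta'$-assembly, whose two parts share only $v$
and have no other adjacency. By induction,
$\gamma\cup(\gamma+v)\cup\dots\cup(\gamma+rv)$ is a $\theta'$-assembly for every
$r$. Applying Lemma~\ref{lem:transfer} once more, at $K_i$, shows that
$\lambda_0=\delta\setminus K_i$ and $\lambda_r=\gamma+y_i+(r-1)v$, for $r\ge1$,
are the links of a beam.
\end{proof}

\paragraph{Constants.}
There are finitely many sources. Let $R\ge1$ bound the norms of the cells of all
finite sets $U(\theta)$. For each source with $U(\theta)$ infinite, fix one of
the following.
\begin{enumerate}
\item[(A)] A finite subgraph of $U(\theta)$ with a $K_4$ minor.
\item[(B)] A fork over $\{0\}$ in $U(\theta)$.
\item[(C)] A beam.
\end{enumerate}
Let $r_0$ bound the distance $|w-w'|$ in the chosen forks, and let $M$ bound the
sizes of the finite $r_0$-narrow pieces. For each chosen fork, fix a finite set
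$F\subseteq U(\theta)$ containing its three paths, its path from $0$ to $P_0$,
and a connected subset of $K$ that has more than $M$ cells and includes the
interior of $P_2$. For each cell of such a set $F$, or of a subgraph in (A), fix
a $\theta$-assembly covering it. Finally, for each family of parallel periods in
(C), fix a common nonzero integer multiple.

We write $O(1)$ for quantities bounded in terms of $d$ and these choices. Only
finitely many such bounds occur below, and we fix $D$ large compared with all of
them.

If there is an infinite $D$-narrow piece, let $Y$ be one that is minimal under
inclusion, using Lemma~\ref{lem:movie}. Otherwise let $Y=X$. Call a piece
\emph{inner} if it is an infinite proper subset of $Y$. Thus \emph{every inner
piece has two terminals, at distance greater than $D$}.

\subsection{Growing one round at a time}

\begin{definition}
A \emph{front} $(\alpha,H)$ consists of an inner piece $H$, whose terminals are
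joined by a path in $X\setminus H$, and a finite producible assembly $\alpha$
disjoint from $H$. We require that $\alpha$ contains at least one terminal, and
that no extension of $\alpha$ disjoint from $H$ contains more terminals than
$\alpha$.
\end{definition}

A front exists. Apply Lemma~\ref{lem:fork} to $Y$, with $S$ containing the seed,
the neighbours of $Y$, and some cell of $Y$. The resulting set $H$ is an inner
piece, so it belongs to a fork, and $P_1$ joins its terminals. Some terminal is
placed before any cell of $H$, so we may take for $\alpha$ a finite producible
assembly that avoids $H$ and has as many terminals as possible.

\begin{lemma}\label{lem:launch}
In every front $(\alpha,H)$, some terminal $c\in\alpha$ has a source of kind
(C), and the beam of this source, translated to $c$, contains the other terminal
$c'$.
\end{lemma}

\begin{proof}
Grow $\alpha$ into a terminal assembly. Consider the first tile placed in $H$ at
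distance more than $R$ from both terminals. It is within $R+1$ of one terminal,
say $c$. Since $D$ is large, the tiles of $H$ placed so far within $R+1$ of $c$
have attached using only one another and $c$. In particular, $c$ was placed
before all of them. If $c\notin\alpha$, then omitting all steps in $H$ would
therefore extend $\alpha$ to both terminals, contrary to the definition of a
front. So $c\in\alpha$, and its source $\theta$ has a $\theta$-assembly reaching
beyond distance $R$. Hence $U(\theta)$ is infinite.

In cases (A) and (B), the fixed $\theta$-assemblies have diameter $O(1)$, so
Lemma~\ref{lem:transfer} applies to each of them. In case (A) it follows that
$X$ has a $K_4$ minor, which is false.

In case (B) it follows that $F+c\subseteq H\cup\{c\}$. Let $K'$ be the component
of $X-\{w+c,w'+c\}$ containing the interior of $P_2+c$. It has more than $M$
cells. By Lemma~\ref{lem:K4}(a) it avoids the interior of $P_0+c$, and hence
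avoids $c$. It also avoids $c'$, which is joined to $c$ outside $H$. So
$K'\subseteq H$ is an $r_0$-narrow piece, and it is infinite by the choice of
$M$. This is impossible, as inner pieces are not $D$-narrow.

Thus $\theta$ is of kind (C). If the translated beam missed $c'$, it would lie
in $X$ by Lemma~\ref{lem:transfer}, and Lemma~\ref{lem:periodic} would give an
ultimately periodic path.
\end{proof}

We now define one \emph{round}, starting from a front $(\alpha,H)$ with
terminals $a,b$. Let $c,c'$ be as in Lemma~\ref{lem:launch}. Let $\rho$ be the
part of the beam that grows from $c$ before the step at $c'$, and include that
step if $c'$ is vacant. By Lemma~\ref{lem:transfer}, $\rho$ can be added to
$\alpha$, and its cells other than terminals lie in $H$. Choose a path $\Pi$
from $a$ to $b$ with interior in $\rho$. It passes, in order, through all the
joints that separate $a$ from $b$ in the beam.

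Let $H'$ be an infinite component of $H\setminus\Pi$. Its neighbours lie on
$\Pi$, and $\Pi$ extends to a cycle by a path outside $H$. By
Lemma~\ref{lem:K4}(b), $H'$ is an inner piece. Name its terminals so that
$a,a',b',b$ occur in this order on $\Pi$; here $a'=a$ and $b'=b$ are allowed.

Each component of $\rho\setminus\Pi$ lies in one link, and so has diameter
$O(1)$. Each component that meets $H'$ lies in $H'$ and touches $a'$ or $b'$,
but not both. We claim that the steps of $\rho$ in $H'$ can all be omitted. Only
the steps at $a'$ and $b'$ could depend on them. But a component of
$\rho\cap H'$ that touches $a'$ has no other neighbour in $\rho$, so all its
tiles are placed after $a'$. The same holds for $b'$, which proves the claim.

Put $B=\rho\setminus(H'\cup\{c\})$. Then $(\alpha\cup B,H')$ is a front in which
both terminals are present.

Iterating, and discarding the first round, we obtain fronts $(\alpha_j,H_j)$ for
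$j\ge1$, with terminals $a_j,b_j\in\alpha_j$. The sets
$B_j\subseteq H_j\setminus H_{j+1}$ are pairwise disjoint,
$\alpha_{j+1}=\alpha_j\cup B_j$, and the following hold.
\begin{enumerate}
\item[(R1)] If its cells are vacant, $B_j$ can grow from one of the tiles at
$a_j$ and $b_j$ alone.
\item[(R2)] There is a path $\Pi_j$ from $a_j$ to $b_j$ with interior in $B_j$.
The cells $a_j,a_{j+1},b_{j+1},b_j$ occur on it in this order, and $a_{j+1}$ and
$b_{j+1}$ are distinct and nonadjacent.
\end{enumerate}

We shall build a second sequence with these two properties. The next lemma
reduces its correctness to a check on nearby rounds. Put $\kappa=2d+1$ and
$k=2\kappa$.

\begin{lemma}\label{lem:far}
Consider any sequence of rounds satisfying (R1) and (R2), starting from
$\alpha_1$. Let $j>k+1$. Suppose that $\alpha_1,B_1,\dots,B_{j-1}$ are pairwise
disjoint and have been grown in this order, and that $B_j$ is disjoint from
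$B_{j-k},\dots,B_{j-1}$. Then all cells of $B_j$ are vacant, so it can be grown
next.
\end{lemma}

\begin{proof}
For $i<j$, the subpaths $\Pi_i[a_i,a_{i+1}]$ concatenate to a path, the
\emph{$a$-rail}. The \emph{$b$-rail} is defined likewise. The rails are
disjoint. The paths $Q_i=\Pi_i[a_{i+1},b_{i+1}]$ join them, and have nonempty
interiors that are disjoint from one another and from the rails.

A cell cannot be a terminal in $\kappa$ consecutive completed rounds, since
their paths $\Pi_i$ would give it $2d+1$ distinct neighbours. Therefore
\begin{equation}\label{eq:move}
a_{i+\kappa},\,b_{i+\kappa}\in B_i\cup\dots\cup B_{i+\kappa-1}
\qquad(i+\kappa\le j).
\end{equation}
Put $l=j-\kappa$ and $i=j-k-1$. By~\eqref{eq:move}, the connected set
$E=\alpha_1\cup B_1\cup\dots\cup B_i$ avoids $a_l$ and $b_l$, and $a_j,b_j$
differ from $a_l,b_l$. There are three internally disjoint paths in $X$ from
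$a_l$ to $b_l$. The first is $Q_{l-1}$. The second runs back along the rails and
crosses by $Q_i$. The third runs forward along the rails and crosses by
$Q_{j-1}$, so its interior contains $a_j$ and $b_j$.

Grow $B_j$ until some step first finds its cell occupied. That cell must lie in
$E$. Then $E$ and the new tiles connect $a_j$ or $b_j$ to the interior of $Q_i$,
avoiding $a_l$ and $b_l$. This contradicts Lemma~\ref{lem:K4}(a).
\end{proof}

\subsection{Pumping the rounds}

We return to the original sequence of rounds. The vector $b_{j+1}-a_{j+1}$ has
length more than $D$. It is within $O(1)$ of the line spanned by the period in
round $j$, and also of the line spanned by the period in round $j+1$. Only
finitely many lines are possible, so for large $D$ these two coincide. Hence all
rounds have parallel periods. Let $p$ be their fixed common multiple, and put
$\varphi(x)=\langle x,p\rangle/\langle p,p\rangle$.

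Along $\Pi_j$ the function $\varphi$ is monotone up to an error $O(1)$, since
$\Pi_j$ visits the joints in order. So we can choose the sign of $p$ to make
$\varphi(a_j)<\varphi(b_j)$ for every $j$. The construction of a round gives two
further properties.
\begin{enumerate}
\item[(G1)] $B_j$ lies within $O(1)$ of the segment from $a_j$ to $b_j$. In
particular, $\varphi(a_{j+1})\ge\varphi(a_j)-O(1)$ and
$\varphi(b_{j+1})\le\varphi(b_j)+O(1)$.
\item[(G2)] In the range
$\varphi(a_{j+1})+O(1)\le\varphi\le\varphi(b_{j+1})-O(1)$, the set $B_j$ agrees
with the two-way infinite repetition of a link. This repetition is invariant
under translation by $p$.
\end{enumerate}
By (G1), the ranges in (G2) for any $2k$ consecutive rounds have a long common
subinterval. It is obtained by trimming $O(1)$ from the ends of the last range.

\paragraph{Stretching.}
For a real number $h$ and an integer $r\ge0$, define
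\[
f(x)=x-\min\bigl(r,\max(0,\lfloor\varphi(x)-h\rfloor)\bigr)\,p,
\qquad Z^{[r]}=f^{-1}(Z).
\]
Thus $Z^{[r]}$ arises from $Z$ by inserting $r$ further copies of the slab
$h\le\varphi<h+1$ and moving everything beyond it by $rp$. We always choose the
slab inside a range where $Z$ agrees with a $p$-invariant set, and then
$Z^{[r]}$ does not depend on its position in that range. Since stretching takes
a preimage, \emph{disjoint sets stretched at the same slab remain disjoint}.

For $B_j$ we use the range in (G2). Stretching then simply inserts complete
links at a joint between $a_{j+1}$ and $b_{j+1}$. Each link grows from its first
joint alone, and the omitted steps are far from the insertion. So the stretched
round satisfies (R1) and (R2), with terminals $a_j,\ b_j+rp$ and next terminals
$a_{j+1},\ b_{j+1}+rp$. The tile types at these terminals are unchanged, and so
is the subpath $\Pi_j[a_j,a_{j+1}]$.

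\paragraph{Two matching rounds.}
By (G1), there is $C=O(1)$ such that $B_j,\dots,B_{j+k-1}$ all lie in
\[
\Sigma_j=\{x:\ \varphi(a_j)-C\le\varphi(x)\le\varphi(b_j)+C\}.
\]
For $j>k+1$, put $Z_j=(B_{j-k}\cup\dots\cup B_{j-1})\cap\Sigma_j$. The
\emph{profile} of round $j$ consists of the tile types at $a_j$ and $b_j$, the
vector $b_j-a_j$, and the set $Z_j-a_j$.

The set $Z_j$ lies within $O(1)$ of the segment from $a_j$ to $b_j$, and agrees
with a $p$-invariant set except within $O(1)$ of its ends. Deleting periods from
the middle shows that every profile is a stretch of one of finitely many
profiles. Infinitely many rounds use the same one. Among them, take $n$ with the
smallest amount of stretching, and take any $m\ge n+k$. Then $a_m,b_m$ carry the
same tile types as $a_n,b_n$, and for some $r\ge0$,
\begin{equation}\label{eq:profile}
b_m-a_m=b_n-a_n+rp,\qquad Z_m-a_m=(Z_n-a_n)^{[r]}.
\end{equation}
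Put $u=a_m-a_n$. By~\eqref{eq:move}, $u\neq0$.

\paragraph{The pumped assembly.}
Begin with rounds $1,\dots,n-1$. Then, for $s=0,1,2,\dots$, append \emph{copy
$s$}, which consists of rounds $n,\dots,m-1$, each stretched by $sr$ and
translated by $su$. By~\eqref{eq:profile}, copy $s$ ends with the same two
terminals, carrying the same tile types, with which copy $s+1$ begins. So the
new sequence satisfies (R1) and (R2). Its first $m-1$ rounds are the original
ones.

We check that rounds at most $k$ apart are disjoint. If they belong to the same
copy, they are obtained by stretching two disjoint sets at a common slab.
Otherwise, apart from pairs of original rounds, one is among the last $k$ rounds
of a copy $s$ and the other is among the first $k$ rounds of copy $s+1$. The
second has the form
\[
B_j^{[(s+1)r]}+(s+1)u,\qquad n\le j<n+k,
\]
and lies in the slab $\Sigma_n^{[(s+1)r]}+(s+1)u=\Sigma_m^{[sr]}+su$. Within
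this slab, the last $k$ rounds of copy $s$ occupy
\[
Z_m^{[sr]}+su=Z_n^{[(s+1)r]}+(s+1)u,
\]
by~\eqref{eq:profile}. The sets $Z_n$ and $B_j$ are disjoint and can be
stretched at a common slab. So the two rounds are disjoint in this case too.

By Lemma~\ref{lem:far} and induction, the whole new sequence can be grown, and
therefore lies in $X$. Let $\Gamma$ be the original $a$-rail from $a_n$ to
$a_m=a_n+u$. Stretching leaves this rail unchanged, so $\Gamma+su\subseteq X$
for every $s\ge0$. Lemma~\ref{lem:periodic} now gives an ultimately periodic
path in $X$. This contradiction proves Theorem~\ref{thm:two}. \qed

\section{Treewidth three simulates counter machines}\label{sec:three}

In this section we prove Theorems~\ref{thm:three} and~\ref{thm:universal}. We
define a simple kind of machine, implement every such machine in tiles, and then
choose two programs.

\subsection{Three-post machines}

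A \emph{three-post machine} has west, middle and east posts at integer
positions, initially $-10,0,10$. A head with finitely many states starts at the
west post and shuttles back and forth. Its visit $i\ge1$ is to the middle post
if $i$ is odd, to the east post if $i\equiv2\pmod4$, and to the west post if
$i\equiv0\pmod4$. The state records $i \bmod 4$.

On each arrival, the head learns whether the gap it has just crossed equals
$10$. From this bit and its state, it decides either to halt, or to enter a new
state and move the visited post by $-1$, $0$ or $1$. We consider only machines
that keep both gaps at least $10$.

\subsection{Construction details}

The temperature is $2$. Apart from single tiles called flags, the assembly grows
as one path. The current position of each post is marked by a tile of this path,
its \emph{anchor}. A \emph{flag} attaches to the north side of each anchor by a
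strength-$2$ glue. The flag has a strength-$1$ glue facing the side from which
the head will next arrive, with different labels for east and west. That side of
the anchor has no glue.

\subsubsection{Seed structure}

The seed is at $(10,10)$. It grows a hard-coded path with successive corners
\[
(10,10),\ (10,0),\ (2,0),\ (2,5),\ (0,5),\ (0,0),\ (-12,0),\ (-12,20),\
(-10,20),\ (-10,5).
\]
The initial anchors are $(10,10)$, $(0,5)$ and $(-10,20)$. The first two face
west and the third faces east. The last cell of the path launches the first beam
eastward.

\subsubsection{One visit}

Consider visit $i$, and put $y=5i$. Let $s=\pm1$ be the direction of travel, and
let $x$ be the position of the visited post. Inductively, its anchor is already
at $(x,y)$, and the path has reached row $y$ in the column of the post being
left. The visit has three parts; see Figure~\ref{fig:visit}.

\paragraph{The beam.}
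For each state $q$ there are tile types $\beta_1,\dots,\beta_9,\beta_\infty$.
They attach in this order along row $y$ by strength-$2$ glues, and
$\beta_\infty$ repeats. The beam is blocked by the anchor, so it ends at
$(x-s,y)$. Its last tile is $\beta_9$ if the gap is $10$, and $\beta_\infty$
otherwise. These two types have strength-$1$ north glues labelled
$(q,\mathrm{yes})$ and $(q,\mathrm{no})$, respectively.

\paragraph{The key.}
For each state and bit there is a \emph{key} tile. It attaches at $(x-s,y+1)$ by
cooperating with the last beam tile and the flag. If the machine halts, the key
has no further glue. Otherwise its north glue, of strength $2$, starts a turn.

\paragraph{The turn.}
Let $x'$ be the new position of the post and $s'$ the next direction of travel.
Put $y'=y+10$ for the middle post and $y'=y+20$ for an outer post. The turn is a
path of strength-$2$ bonds with successive corners
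\[
(x-s,y+1),\ (x-s,y+3),\ (x'-2s',y+3),\ (x'-2s',y'),\ (x',y'),\ (x',y+5).
\]
Its shape depends only on the transition, and each transition has its own tile
types. The tile at $(x',y')$ is the new anchor, and its flag faces direction
$s'$. The last tile launches the beam for the new state. Row $y'$ is the row of
the next visit to this post, so the inductive assumption is maintained.

\begin{figure}[ht]
\centering
\begin{minipage}{0.55\textwidth}
\begin{verbatim}
y+11   . . . . . . F . . . . . .
y+10   . . . . # # A . . . . . .
       . . . . # . # . . . . . .
       . . . . # . # . . . . . .
       . . . . # . # . . . . . .
       . . . . # . # . . . . . .
y+5    . . . . # . # > > > > > >
       . . . . # . . . . . . . .
y+3    . . . . # # . . . . . . .
       . . . . . # . . . . . . .
y+1    . . . . . K F . . . . . .
y      > > > > > > A # # . . . .
       . . . . . . # . # . . . .
\end{verbatim}
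\end{minipage}
\caption{An eastward visit to the middle post, which does not move. Arrows mark
beams, A an anchor, F a flag and K the key. The path passes through the upper
anchor before it launches the next beam.}
\label{fig:visit}
\end{figure}

\subsubsection{Correctness}

We first check that the parts do not overlap or touch by accident. A turn stays
within two columns of the old or new position of its post. Turns at neighbouring
posts come within one row of each other only if their visits are at most three
apart. The positions involved then differ by at least $9$, so these turns are
not adjacent. The same separation keeps each beam away from the third post.

Near the row of a beam, the turn that launched it occupies only the launch
column and a column behind it. The earlier turn at the target post occupies only
the anchor's column and columns beyond it. Successive turns at one post meet
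only through the flag and the key. The initial path satisfies the same
conditions. Hence the only adjacencies are the bonds described above and the
contact between each beam and the anchor that stops it.

All strength-$2$ labels are distinct except where the description requires them
to agree. Thus each exposed strength-$2$ glue admits exactly one tile type. Only
keys can attach by two strength-$1$ glues, and they can do so only beside a flag
and above the end of a beam. At any time, the available steps are therefore some
flags and at most one tile extending the path. Each anchor precedes, on the
path, the beam aimed at it, so no beam can overshoot. A late flag merely delays
its key. The system is directed and follows the run of the machine. Its terminal
assembly is finite exactly when the machine halts.

\subsubsection{Treewidth of the shape}

At visit $i$, let $A_i$ and $A_i'$ be the old and new anchors of the visited
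post. Let $L_i$ be the current anchor of the post just left, and $O_i$ that of
the remaining post. Let $e_i$ be the last cell of the beam and $k_i$ the key.
Apart from possible pendant flags, the shape is a subdivision of the graph that
consists of a path through the three initial anchors and, for each visit, the
edges
\[
L_ie_i,\qquad e_iA_i,\qquad e_ik_i,\qquad k_iA_i,\qquad k_iA_i'.
\]
Here $k_iA_i$ passes through the flag. At a halting visit, $A'_i$ is omitted.

Arrange the bags $\{A_i,L_i,O_i,A_i'\}$ in a path. Consecutive bags share the
three current anchors. To the $i$th bag attach $\{A_i,L_i,A_i',e_i\}$, and to
that attach $\{A_i,A_i',e_i,k_i\}$. This is a tree decomposition with bags of
size at most $4$. Subdividing edges and adding pendant vertices require only
further bags of size at most $3$. So the shape has treewidth at most $3$.

\subsection{Two programs}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
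Keep the middle post fixed, and let the two counters be the two gaps minus $10$.
An instruction that increments a counter, or tests it for zero and decrements it
if positive, is executed at the next visit to the corresponding outer post. This
simulates any two-counter machine started with empty counters. The halting
problem for these machines is undecidable~\cite{Min}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The machine has an eastward mode and a westward mode. In eastward mode, whenever
the head reaches the middle post from the east, it moves that post one step east
if the gap exceeds $10$. If the gap equals $10$, it instead moves the east post
one step east at the next opportunity, and then changes mode. Westward mode is
the mirror image.

After $n$ changes of mode, the outer posts are $20+n$ apart, and the next mode
lasts $\Theta(n)$ visits. Hence the outer posts tend to $-\infty$ and $+\infty$,
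and the middle post makes unbounded excursions in both directions. Moreover, the
shape $X$ lies in a region $y\ge0$, $|x|=O(1+\sqrt y)$.

Suppose that $X$ contains an infinite arithmetic progression. By the last
observation, it runs upward in some column $x_0$. Passing to a subprogression,
we may assume that its rows are all congruent modulo $20$. There are arbitrarily
late and arbitrarily long stretches of visits during which $x_0$ lies between
the west and middle posts and is far from both. In the corresponding rows,
column $x_0$ meets $X$ only in beams, at heights $5i$ with
$i\equiv0,1\pmod4$. There are also such stretches with $x_0$ between the middle
and east posts, and there the column meets $X$ only at heights $5i$ with
$i\equiv2,3\pmod4$. The progression has terms in stretches of both kinds, which
is impossible.

So $X$ is infinite, has treewidth at most $3$, and contains no ultimately
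periodic path. By Theorem~\ref{thm:two}, its treewidth is exactly $3$.
\end{proof}

\end{document}
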